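\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Critical mass for a time-fractional heat equation]
{The critical mass of a time-fractional semilinear heat equation, and the sharp form of the collapse of its solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of ${}^{C}\partial_t^\alpha u-\Delta u=u^{1+2/N}$ in $\R^N$, where $0<\alpha<1$ and the initial value is a Radon measure $\mu$. Conditions for solvability have been known up to multiplicative constants. We determine the exact threshold. There is a number $m_\alpha>0$ such that a global-in-time solution exists if and only if $\mu(\R^N)\le m_\alpha$. The same number governs local-in-time solvability, with a second-order correction of size $(\log t)^{-2}$ whose optimal constants we identify. As $\alpha\to1-0$, we prove that $m_\alpha=k_N(1-\alpha)^{N/2}(1+O(1-\alpha))$ with an explicit constant $k_N$, and we replace the two-sided life span estimate of Hisa and Kojima by an explicit limit.
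\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
Let $N\ge1$ and $0<\alpha<1$. This paper deals with nonnegative solutions of
\begin{equation}\label{P}
{}^{C}\partial_t^\alpha u-\Delta u=u^p,\quad t>0,\ x\in\R^N,\qquad u(0)=\mu\quad\text{in }\R^N,
\end{equation}
where ${}^{C}\partial_t^\alpha$ is the Caputo derivative and $\mu$ is a nonnegative Radon measure. Throughout, $p$ is the Fujita exponent:
\[
p=1+\frac2N .
\]

The classical problem, with $\alpha=1$, has no nontrivial global-in-time solution at this exponent \cite{Fujita,Hayakawa,KST}. For some $\mu\in L^1(\R^N)$ it has no local-in-time solution either \cite{BP,HI}. The fractional problem behaves differently. Zhang and Sun \cite{ZS} constructed global-in-time solutions for data of small mass, and Ghergu, Miyamoto and Suzuki \cite{GMS} solved \eqref{P} locally in time for all nonnegative data in $L^1(\R^N)$.

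Hisa and Kojima \cite{HK} called the loss of these properties as $\alpha\to1-0$ the \emph{collapse} of the solvability, and they measured it. They proved that, for $\alpha$ near $1$, a global-in-time solution exists if $\mu(\R^N)\le C_1(1-\alpha)^{N/2}$ and does not exist if $\mu(\R^N)>C_2(1-\alpha)^{N/2}$. They also found the order of the logarithm of the life span for a family of singular data. Later, Kojima \cite{Kojima} refined the sufficient condition in weak Zygmund type spaces and gave further life span estimates. Cort\'azar, Quir\'os and Wolanski \cite{CQW} proved global existence for small mass and blow-up for large mass in the space-time fractional case, and Fino and Majdoub \cite{FM} treated time-dependent sources. As far as we know, all available results leave a gap between the existence and nonexistence ranges. In particular, they do not say whether the shape of $\mu$ matters inside this gap.

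\medskip
\noindent\textbf{Question.} \textit{Is there an exact threshold for the solvability of \eqref{P}? If so, what happens at the threshold, and how does it degenerate as $\alpha\to1-0$?}
\medskip

We show that the threshold is the largest Dirac mass for which \eqref{P} is solvable. In the first part of the paper we fix $\alpha$ and prove necessary conditions and sufficient conditions that agree to second order. In the second part we compute the constants that describe the collapse.

\subsection{Notation and the definition of solutions.}
We write $\eta:=1-\alpha$ and $p':=p/(p-1)$. The $L^q(\R^N)$ norm is $\|\cdot\|_q$, and $\ip fg:=\int fg\,dx$. We denote by $B(z;r)$ the open ball, by $B_1$ the ball $B(0;1)$, and by ${\rm B}(\cdot,\cdot)$ the Beta function. ``Radially decreasing'' means radial and nonincreasing in $|x|$. Set
\[
\omega_\mu(t):=\sup_{z\in\R^N}\mu\big(B(z;t^{\alpha/2})\big).
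\]
Let $G(t,x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and
\[
Z(t,x):=\int_0^\infty h_\alpha(\theta)G(t^\alpha\theta,x)\,d\theta,\qquad
Y(t,x):=\alpha t^{\alpha-1}\int_0^\infty\theta h_\alpha(\theta)G(t^\alpha\theta,x)\,d\theta .
\]
Here $h_\alpha$ is the Wright type probability density on $(0,\infty)$. We only use that it is positive, has finite exponential moments of every order, and satisfies
\begin{equation}\label{mom}
\int_0^\infty\theta^bh_\alpha(\theta)\,d\theta=\frac{\Gamma(1+b)}{\Gamma(1+\alpha b)}\qquad(b>-1);
\end{equation}
see \cite[Section 1.2]{HK}. We use the same notion of solution as \cite{HK}.

\begin{definition}
Let $0<T\le\infty$. A nonnegative measurable function $u$ is a solution of \eqref{P} in $[0,T)$ if, almost everywhere in $(0,T)\times\R^N$,
\begin{equation}\label{mild}
\infty>u(t)=Z(t)*\mu+\int_0^tY(t-t')*u(t')^p\,dt'.
\end{equation}
It is a supersolution if this holds with $\ge$ in place of $=$.
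\end{definition}

Iterate the right-hand side of \eqref{mild}, starting from $0$. The iterates increase to a function $u_\mu$ with values in $[0,\infty]$. It satisfies the integral equation and lies below every supersolution, and we call it the minimal solution. The life span $T_\alpha[\mu]$ is the largest $T\in[0,\infty]$ such that $u_\mu<\infty$ a.e.\ in $(0,T)\times\R^N$. Thus a solution, or a supersolution, exists in $[0,T)$ if and only if $T\le T_\alpha[\mu]$.

The scaling $u\mapsto\lambda^{\alpha N/2}u(\lambda t,\lambda^{\alpha/2}x)$ preserves \eqref{mild} and the total mass of $\mu$. It replaces $\omega_\mu(t)$ by $\omega_\mu(\lambda t)$ and $T_\alpha[\mu]$ by $T_\alpha[\mu]/\lambda$. With $\delta_0$ the Dirac measure, we define the \emph{critical mass}
\[
m_\alpha:=\sup\{m\ge0\,;\ T_\alpha[m\delta_0]>0\}.
\]
We shall see that $0<m_\alpha<\infty$. A second constant $\Lambda_\alpha\in(0,\infty)$, depending only on $N$ and $\alpha$, is defined in \eqref{Lambda}.

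\subsection{Main results I (necessary and sufficient conditions)}
In this subsection $\alpha\in(0,1)$ is arbitrary and fixed.

\begin{theorem}\label{T1}
Suppose that \eqref{P} has a solution in $[0,T)$, where $0<T<\infty$.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is $S_\delta>0$, depending only on $N,\alpha,\delta$, such that
\[
\omega_\mu(t)\le m_\alpha+\frac{\pi^2\Lambda_\alpha+\delta}{[\log(T/t)]^2}\qquad\text{whenever }\log(T/t)\ge S_\delta .
\]
\item[(ii)] For every $z\in\R^N$,
\[
\liminf_{t\to+0}\,(\log t)^2\big[\mu(B(z;t^{\alpha/2}))-m_\alpha\big]\le\frac{\Lambda_\alpha}4 .
\]
\end{enumerate}
\end{theorem}

The next theorem shows that none of the constants $m_\alpha$, $\pi^2\Lambda_\alpha$ and $\Lambda_\alpha/4$ can be lowered.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is $S_\delta>0$, depending only on $N,\alpha,\delta$, with the following property. If $\log(T/t)\ge S_\delta$ and
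\[
\omega_\mu(t)\le m_\alpha-\delta,\qquad \mu(\R^N)\le m_\alpha+\frac{\pi^2\Lambda_\alpha-\delta}{[\log(T/t)]^2},
\]
then \eqref{P} has a solution in $[0,T)$.
\item[(ii)] Problem \eqref{P} has a local-in-time solution if
\[
\limsup_{t\to+0}\,(\log t)^2\big[\omega_\mu(t)-m_\alpha\big]<\frac{\Lambda_\alpha}4 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
Let $\mu_0$ be a compactly supported probability measure that is not a point mass. Then
\[
\lim_{m\to m_\alpha+0}\sqrt{m-m_\alpha}\,\log T_\alpha[m\mu_0]=\pi\sqrt{\Lambda_\alpha}.
\]
\end{corollary}

For comparison, \cite[Theorems 1.1 and 1.2]{HK} give the necessary condition $\omega_\mu(t)\le\gamma_1\big(\int_{t/16T}^{1/4}r^{-\alpha}dr\big)^{-N/2}$ and the sufficient condition $\omega_\mu(T)\le\gamma_2$, with constants $\gamma_1$ and $\gamma_2$ that are not identified. For $\alpha=1$ the corresponding bound is $\omega_\mu(t)\le C[\log(e+T/t)]^{-N/2}$; see \cite{BP,HI}. In Theorem~\ref{T1} the power of the logarithm does not depend on $N$.

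\begin{remark}
A finite measure admits a local-in-time solution if its largest atom is smaller than $m_\alpha$, and admits none if that atom is larger than $m_\alpha$. When the atom equals $m_\alpha$, both cases occur. Indeed, for
\[
\mu=m_\alpha\delta_0+\kappa|x|^{-N}\big|\log|x|\big|^{-3}1_{B(0;e^{-3})}
\]
a solution exists if $0\le\kappa<\alpha^2\Lambda_\alpha/(8|{\bf S}^{N-1}|)$, and none exists if $\kappa$ exceeds this number.
\end{remark}

\subsection{Main results II (collapse of the solvability)}
Let $\mathcal G_\alpha$ be the set of nonnegative Radon measures $\mu$ with $T_\alpha[\mu]=\infty$, and let $\mathcal B^+(r)$ be the set of those with $\mu(\R^N)\le r$. Put
\[
c_N:=\|G(1)\|_p^p=\frac{p^{-N/2}}{4\pi},\qquad
k_N:=\max_{w\ge0}\,(w-c_Nw^p)=\frac{2(4\pi)^{N/2}}{N+2}\Big(1+\frac2N\Big)^{\frac{N(N-2)}4}.
\]
For example, $k_2=2\pi$. The following theorem turns the two inclusions of \cite[Theorem 1.4]{HK} into an equality.

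\begin{theorem}\label{T3}
For every $\alpha\in(0,1)$ we have $\mathcal G_\alpha=\mathcal B^+(m_\alpha)$. Moreover,
\[
m_\alpha=k_N(1-\alpha)^{N/2}\big(1+O(1-\alpha)\big)\qquad\text{as }\alpha\to1-0.
\]
\end{theorem}

Explicit bounds for $m_\alpha$, valid for all $\alpha$, are given in \eqref{lower} and \eqref{upper}. Turning to the life span, we set
\[
f_\varepsilon(x):=|x|^{-N}\big|\log|x|\big|^{-\frac N2-1+\varepsilon}1_{B(0;e^{-3/2})},\qquad
\T(k):=\int_k^\infty\frac{dw}{k-w+c_Nw^p}
\]
for $0<\varepsilon<N/2$ and $k>k_N$.

\begin{theorem}\label{T4}
\begin{enumerate}
\item[(i)] For $0<\varepsilon<N/2$ and $\kappa>0$,
\[
\lim_{\alpha\to1-0}(1-\alpha)^{\frac N{N-2\varepsilon}}\log T_\alpha[\kappa f_\varepsilon]
=-2\left(\frac{2|{\bf S}^{N-1}|\,\kappa}{(N-2\varepsilon)k_N}\right)^{\frac2{N-2\varepsilon}}.
\]
\item[(ii)] If $0\le\varphi\in L^1\cap L^p$ and $k:=\|\varphi\|_1>k_N$, then
\[
\lim_{\alpha\to1-0}(1-\alpha)\log T_\alpha\big[(1-\alpha)^{N/2}\varphi\big]=\T(k).
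\]
\end{enumerate}
\end{theorem}

Assertion (i) sharpens \cite[Theorem 1.5]{HK}, where the same quantity is enclosed between two unspecified constants.

The idea behind Theorems~\ref{T1} and \ref{T2} is that $m_\alpha$ is a turning point of the branch of self-similar solutions. Near it, the dynamics in the variable $\log t$ resembles a Riccati equation. The number $1/4$ is Hardy's constant, and $\pi^2$ is the first Dirichlet eigenvalue of the unit interval.

Several of our tools come from earlier work. Turning points of branches of minimal solutions are classical for elliptic problems \cite{CR}; see \cite{IOS} for measure data. An inverse square root law for the blow-up time beyond a turning point is known for reaction-diffusion equations in bounded domains \cite{Lacey}. Proposition~\ref{PN} is a duality argument in the manner of Baras and Pierre \cite{BP}, and the rank-one splitting in Lemma~\ref{Llin} is a standard device for positive kernels \cite{Nummelin}. Supersolutions built from Jensen's inequality appear in \cite{RS,HI}. Section~\ref{S4} refines the Gaussian moment method of \cite{LS,HK} and the $L^p$ estimate of \cite{HK} so that no constant is lost.

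Section~\ref{S2} studies the critical self-similar solution and proves Theorem~\ref{T1}. Section~\ref{S3} proves Theorem~\ref{T2} and Corollary~\ref{C1}. Section~\ref{S4} proves Theorems~\ref{T3} and \ref{T4}.

\section{Necessary conditions for the solvability.}\label{S2}
In Sections~\ref{S2} and \ref{S3}, constants may depend on $\alpha$.

\subsection{Preliminaries.}
We have $\|G(t)\|_p=c_N^{1/p}t^{-1/p}$. Hence \eqref{mom} and the Minkowski inequality give
\begin{equation}\label{ZY}
\begin{gathered}
\|Z(t)\|_1=1,\qquad \|Y(t)\|_1=t^{\alpha-1}/\Gamma(\alpha),\\
\|Z(t)\|_p\le c_N^{1/p}d_1t^{-\alpha/p},\qquad \|Y(t)\|_p\le c_N^{1/p}d_2t^{\alpha/p'-1},
\end{gathered}
\end{equation}
where
\[
d_1:=\frac{\Gamma(1/p')}{\Gamma(1-\alpha/p)},\qquad d_2:=\frac{\alpha\Gamma(1+1/p')}{\Gamma(1+\alpha/p')} .
\]
Put $Z_1:=Z(1,\cdot)$. In the similarity variables $v(s,y):=e^{\alpha Ns/2}u(e^s,e^{\alpha s/2}y)$, equation \eqref{mild} reads
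\begin{equation}\label{sim}
v(s)=v^0(s)+\int_0^\infty K(\sigma)v(s-\sigma)^p\,d\sigma,\qquad v^0(s,y):=\int Z_1(y-e^{-\alpha s/2}x)\,d\mu(x).
\end{equation}
Here $K(\sigma)$ is the integral operator with the positive kernel
\[
k(\sigma,x,y):=e^{-\eta\sigma}Y(1-e^{-\sigma},x-e^{-\alpha\sigma/2}y).
\]
It preserves the class of nonnegative radially decreasing functions, and
\begin{equation}\label{Kp}
\sup_y\|k(\sigma,\cdot,y)\|_p\le c_N^{1/p}d_2\,e^{-\eta\sigma}(1-e^{-\sigma})^{\alpha/p'-1}.
\end{equation}
Thus $\int_0^\infty(1+\sigma)^jK(\sigma)\,d\sigma$ maps $L^1$ to $L^p$ for every $j\ge0$, and its adjoint maps $L^{p'}$ to $L^\infty$. We write $\K:=\int_0^\infty K(\sigma)\,d\sigma$. Note that $\|\K f\|_1=\Gamma(\eta)\|f\|_1$ for $f\ge0$.

\begin{lemma}\label{Lapriori}
Let $\rho(y):=(1+|y|)^{-N-1}$. There is $C=C(N,\alpha)$ such that every solution in $[0,T)$ satisfies
\[
\int_{s-1}^s\int v(s',y)^p\rho(y)\,dy\,ds'\le C\qquad\text{for }s\le\log T-2 .
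\]
\end{lemma}

\begin{proof}
By scaling, translation and summation over a lattice, it suffices to show that $J(1)\le C$ when $T\ge3$, where $J(t):=\int_0^t\int_{B_1}u^p$. Choose $(t_1,x_1)$ with $5/2<t_1<3$ at which \eqref{mild} holds. Since $Y(t_1-t',x_1-y)$ is bounded away from zero on $(0,2)\times B_1$, we get $J(2)<\infty$.

Next, $\int_{B_1}Y(r,x-y)\,dx\ge c>0$ for $y\in B_1$ and $0<r<2$. Hence $\int_{B_1}u(t)\ge cJ(t)$, and the Jensen inequality gives $J'\ge cJ^p$ a.e.\ in $(0,2)$. Integration over $(1,2)$ bounds $J(1)$.
\end{proof}

\begin{lemma}\label{Ldecay}
Let $0\le b(s)\le\bar b$ on a half-line $s\le s_1$, and let $v$ be the minimal solution of
\begin{equation}\label{coef}
v(s)=m Z_1+\int_0^\infty K(\sigma)[bv^p](s-\sigma)\,d\sigma .
\end{equation}
Suppose that, for all $s\le s_1$, we have $\int_{B(0;R)}v(s)^p\le A$ and $\bar b\,\Gamma(\eta)v(s,y)^{p-1}\le\theta<1$ for $|y|\ge R$. Then
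\[
\sup_{s\le s_1}\int v(s,y)e^{\nu|y|}\,dy\le C,
\]
where $\nu>0$ and $C$ depend only on $N,\alpha,m,\bar b,R,A,\theta$.
\end{lemma}

\begin{proof}
We have $\int k(\sigma,x,y)e^{\nu|x|}dx\le j_\nu(\sigma)e^{\nu|y|}$, where
\[
j_\nu(\sigma):=e^{-\eta\sigma}\int Y(1-e^{-\sigma},x)e^{\nu|x|}\,dx .
\]
The integral $\Gamma_\nu:=\int_0^\infty j_\nu\,d\sigma$ is finite and tends to $\Gamma(\eta)$ as $\nu\to0$. Fix $\nu>0$ with $\theta':=\theta\Gamma_\nu/\Gamma(\eta)<1$. Let $v_n\le v$ be the iterates and put $X_n:=\sup_s\int v_n(s)e^{\nu|y|}dy$. Splitting the $y$-integral at $|y|=R$ gives
\[
X_{n+1}\le m\int Z_1e^{\nu|y|}dy+\bar b\,\Gamma_\nu e^{\nu R}A+\theta'X_n .
\]
Since $X_0=0$, the sequence $X_n$ is bounded.
\end{proof}

\subsection{The critical profile.}
For $\mu=m\delta_0$ the iterates of \eqref{sim} are independent of $s$ and radially decreasing. Their limit $F_m$ is the minimal solution of
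\begin{equation}\label{prof}
F_m=mZ_1+\K F_m^p .
\end{equation}
So $T_\alpha[m\delta_0]=\infty$ if $F_m<\infty$ a.e., and $T_\alpha[m\delta_0]=0$ otherwise.

By \eqref{ZY} and \eqref{Kp}, the $L^p$ norms $c_N^{1/p}X_n$ of the iterates satisfy
\[
X_{n+1}\le d_1m+c_Nd_2{\rm B}(\eta,\alpha/p')X_n^p .
\]
By induction,
\begin{equation}\label{lower}
m_\alpha\ge\underline m_\alpha:=\frac{\big(pc_Nd_2{\rm B}(\eta,\alpha/p')\big)^{-N/2}}{p'd_1},\qquad
\|F_{\underline m_\alpha}\|_p\le c_N^{1/p}p'd_1\underline m_\alpha .
\end{equation}

\begin{lemma}\label{Lprof}
We have $m_\alpha<\infty$. The function $F:=F_{m_\alpha}$ satisfies $\int(F+F^p)e^{\nu|y|}dy<\infty$ for some $\nu>0$, and $F_m\to F$ in $L^p$ as $m\to m_\alpha-0$.
\end{lemma}

\begin{proof}
Lemma~\ref{Lapriori} gives $\int F_m^p\rho\le C$ for $m<m_\alpha$. Since $F_m\ge mZ_1$, it follows that $m_\alpha<\infty$. Each iterate is nondecreasing and left-continuous in $m$. Hence $F_m$ increases to $F$, and $\int F^p\rho\le C$.

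Let $l:=\inf F=\lim_{|y|\to\infty}F(y)$. By \eqref{prof},
\[
l\ge l^p\,\K1,\qquad \K1=\frac1{\Gamma(\alpha)}\int_0^1(1-r)^{\alpha-1}r^{-\alpha-\alpha N/2}\,dr\in(\Gamma(\eta),\infty].
\]
Therefore $\Gamma(\eta)l^{p-1}<1$, and Lemma~\ref{Ldecay} applies with $b\equiv1$ and large $R$. Since $F\in L^p_{\rm loc}$ and $F$ is bounded outside $B_1$, all the assertions follow.
\end{proof}

We next study the linearized operator $Lw:=\K(pF^{p-1}w)$ on $L^p$. We use Jentzsch's theorem \cite[Theorem V.6.6]{Schaefer}: the spectral radius of a compact integral operator on $L^q$ with an a.e.\ positive kernel is a positive eigenvalue with an a.e.\ positive eigenfunction.

\begin{lemma}\label{Llin}
There are positive functions $\psi\in L^p$ and $\phi\in L^{p'}$ such that
\[
L\psi=\psi,\qquad L^*\phi=\phi,\qquad \ip{Z_1}\phi=1,\qquad \int F^{p-2}\psi^2<\infty .
\]
Every solution of $Lw=w$ with $w\phi\in L^1$ is a multiple of $\psi$. Moreover, there is a bounded positive operator $\J$ on $L^p$ such that
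\begin{equation}\label{Jop}
(I-L)\J f=f-\frac{\ip f\phi}{\ip{1_{B_1}}\phi}\,1_{B_1}\qquad(f\in L^p).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{Kp}, the map $y\mapsto pF(y)^{p-1}\int_0^\infty k(\sigma,\cdot,y)\,d\sigma$ belongs to $L^{p'}(\R^N;L^p)$. Approximating it by simple functions shows that $L$ is compact. The same holds for $L_m:=\K(pF_m^{p-1}\cdot)$, and $L_m\to L$ in norm as $m\to m_\alpha-0$.

For $0<m<m_\alpha$, convexity gives $F-F_m\ge L_m(F-F_m)$, and $F-F_m>0$. Pairing with the positive eigenfunction of $L_m^*$ shows that the spectral radius of $L_m$ is at most $1$. Isolated eigenvalues persist under small perturbations, so the spectral radius of $L$ is at most $1$.

If it were less than $1$, the implicit function theorem in $L^p$ would give a solution of $W=mZ_1+\K|W|^p$ for some $m>m_\alpha$. Then $F_m\le W$, a contradiction. So the spectral radius is $1$, and Jentzsch's theorem provides $\phi$.

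\textbf{Step 2.} The kernel of $L$ is at least $2c_0>0$ on $B_1\times B_1$. The operator
\[
L_0w:=Lw-c_0\ip w{1_{B_1}}1_{B_1}
\]
is compact and has a positive kernel. Pairing its positive eigenfunction with $\phi$ shows that its spectral radius is less than $1$. Put $\J:=\sum_{j\ge0}L_0^j$. Then $(I-L)\J f-f$ is a multiple of $1_{B_1}$, and pairing with $\phi$ gives \eqref{Jop}. In particular, $\psi:=\J1_{B_1}$ satisfies $L\psi=\psi$ and is positive.

Let $Lw=w$ and $w\phi\in L^1$. After subtracting a multiple of $\psi$, we may assume that $\ip w\phi=0$. The inequality $|w|\le L|w|$ is an equality, because both sides have the same pairing with $\phi$. As the kernel is positive, $w$ has one sign. Hence $w=0$.

\textbf{Step 3.} Let $\psi_n:=\sum_{j<n}L_0^j1_{B_1}\le\psi$ and $I_n:=\int F^{p-2}\psi_n^2$, so that $I_0=0$. We have $\psi_{n+1}\le1_{B_1}+L\psi_n$. By the Schwarz inequality and $\K F^p\le F$,
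\[
(L\psi_n)^2\le p^2F\,\K(F^{p-2}\psi_n^2).
\]
Hence $\|\psi_{n+1}^2/F\|_p\le C(1+I_n)$. On the set $E:=\{\psi>AF\}$ we have $\|F1_E\|_p\le\|\psi\|_p/A$. Splitting $I_{n+1}$ over $E$ and its complement, we obtain
\[
I_{n+1}\le A^2\|F\|_p^p+C(\|\psi\|_p/A)^{p-1}(1+I_n).
\]
Taking $A$ large, we see that $I_n$ is bounded. Monotone convergence finishes the proof.
\end{proof}

Put $\Theta:=\K^*\phi\in L^\infty$, so that $\phi=pF^{p-1}\Theta$. Pairing \eqref{prof} with $\phi$ gives
\begin{equation}\label{mass}
(p-1)\ip{F^p}\Theta=m_\alpha .
\end{equation}
We define $Q:=\frac{p(p-1)}2F^{p-2}\psi^2\in L^1$ and
\begin{equation}\label{Lambda}
\tau:=\int_0^\infty\sigma\ip{K(\sigma)(pF^{p-1}\psi)}\phi\,d\sigma,\qquad
\gamma:=\ip Q\Theta,\qquad \Lambda_\alpha:=\frac{\tau^2}\gamma .
\end{equation}
These numbers are positive and finite, and $\Lambda_\alpha$ does not depend on the normalization of $\psi$.

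\subsection{Proof of Theorem~\ref{T1}.}

\begin{proposition}\label{PN}
Let $I=(\xi_0,\xi_1)$ with $-\infty<\xi_0<\xi_1<0$. Let $\zeta\in C^1(\overline I)$ be positive in $I$ and vanish at both endpoints, and let $\delta>0$. Then, for all large $S$, every $\mu$ with $T_\alpha[\mu]\ge1$ satisfies
\[
\int_I\Big[\mu\big(B(0;e^{\alpha(\xi-\delta)S/2})\big)-m_\alpha\Big]\zeta^2\,d\xi\le\frac1{S^2}\Big(\Lambda_\alpha\int_I(\zeta')^2\,d\xi+\delta\Big).
\]
The required size of $S$ is independent of $\mu$.
\end{proposition}

\begin{proof}
Extend $\zeta$ by zero. For each $y$, let ${\bf E}_y$ denote the integral over $(\sigma,x)$ with respect to the probability measure $\Theta(y)^{-1}k(\sigma,x,y)\phi(x)\,dx\,d\sigma$. Put $M(y):={\bf E}_y[(1+\sigma)^2]$. By \eqref{Kp}, $\Theta M$ is bounded. Hence
\begin{equation}\label{Mb}
F^p\Theta M\in L^1,\qquad \phi\le\phi M\le CF^{p-1}.
\end{equation}
Fix $\vartheta\in L^\infty(\R^N)$, to be chosen in Step 4, and set
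\[
b_0(s,y):=\zeta\Big(\frac{s+\vartheta(y)}S\Big)^2,\qquad b_1(s,y):={\bf E}_y\big[b_0(s+\sigma,x)\big].
\]
For large $S$, both functions vanish when $s>-2$. Also $\int b_0\,ds=\int b_1\,ds=S\int\zeta^2$ for every $y$.

\textbf{Step 1.} Multiply \eqref{sim} by $\phi b_0$ and integrate. The integral $\iint v\phi b_0$ is finite by \eqref{Mb}, the H\"older inequality and Lemmas~\ref{Lapriori} and \ref{Lprof}. With $V:=v/F$, Tonelli's theorem and \eqref{mass} give
\begin{equation}\label{dual}
\iint v^0\phi b_0-m_\alpha S\int\zeta^2=\iint F^p\Theta\big[p(V-1)b_0-(V^p-1)b_1\big].
\end{equation}
Let $\mathcal E:=\{(s,y)\,;\ b_1<b_0/4\}$. On $\mathcal E$ the bracket is at most $pVb_0$. Outside $\mathcal E$, maximizing over $V\ge0$ bounds it by
\[
H:=(p-1)b_0^{p'}b_1^{1-p'}-pb_0+b_1,
\]
where $H:=0$ if $b_0=b_1=0$. The quotient $H/(\sqrt{b_1}-\sqrt{b_0})^2$ depends only on $b_1/b_0$. It is bounded for $b_1/b_0\ge1/4$, and it tends to $2p'$ as $b_1/b_0\to1$.

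\textbf{Step 2.} Write $s=S\xi$. We claim that, for large $S$,
\begin{equation}\label{dom}
S^2\big(\sqrt{b_1}-\sqrt{b_0}\big)^2\le CM(y)(1+|\xi|)^{-2}.
\end{equation}
For $\xi_0-1\le\xi\le\xi_1+1$ this follows from the Minkowski inequality, since $\zeta$ is Lipschitz. For larger $\xi$ both functions vanish. For smaller $\xi$ we have $b_0=0$, and only $\sigma\ge S(\xi_0-\xi)/2$ contributes to $b_1$, so the Chebyshev inequality applies.

Fix $(\xi,y)$ and let $S\to\infty$. If $\xi\in I$, dominated convergence gives $b_1/b_0\to1$ and
\[
S\big(\sqrt{b_1}-\sqrt{b_0}\big)\to\zeta'(\xi)D_\vartheta(y),\qquad D_\vartheta(y):={\bf E}_y[\sigma+\vartheta(x)]-\vartheta(y).
\]
If $\xi\notin\overline I$, then $b_0=0$ eventually, and $S^2b_1\le C{\bf E}_y[(1+\sigma)^21_{\{\sigma\ge cS\}}]\to0$. In both cases $(S\xi,y)\notin\mathcal E$ eventually. By \eqref{Mb} and \eqref{dom},
\[
S\iint_{\mathcal E^c}F^p\Theta H\,dy\,ds\to2p'\int(\zeta')^2d\xi\int F^p\Theta D_\vartheta^2\,dy .
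\]
On $\mathcal E$, \eqref{dom} gives $b_0\le CM/S^2$. Moreover, $s$ ranges there over an interval of length $O(S)$. So \eqref{Mb}, the H\"older inequality and Lemma~\ref{Lapriori} yield
\[
S\iint_{\mathcal E}v\phi b_0\le\frac CS\iint_{\mathcal E}vF^{p-1}\le C\Big(\iint1_{\mathcal E}(S\xi,y)F^p\rho^{1-p'}\,dy\,d\xi\Big)^{1/p'}.
\]
The right-hand side is independent of $\mu$. It tends to $0$ by Lemma~\ref{Lprof} and dominated convergence.

\textbf{Step 3.} We estimate the left-hand side of \eqref{dual}. For $r>0$,
\[
\|G(\theta)-G(\theta,|\cdot|+r)\|_p\le C\theta^{-1/p}\min\{1,r\theta^{-1/2}\}\le C\theta^{-1/p}(r\theta^{-1/2})^{1/p'}.
\]
Here a radial function is regarded as a function of the radius. By \eqref{mom},
\[
\int Z_1(|y|+r)\phi(y)\,dy\ge1-Cr^{1/p'} .
\]
Substitute $s=S\xi-\vartheta(y)$ in $\iint v^0\phi b_0$, and restrict $\mu$ to $|x|<e^{\alpha(\xi-\delta)S/2}$. There $e^{-\alpha s/2}|x|\le Ce^{-\alpha\delta S/2}$. Hence
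\[
\iint v^0\phi b_0\ge(1-Ce^{-cS})\,S\int_I\mu\big(B(0;e^{\alpha(\xi-\delta)S/2})\big)\zeta^2\,d\xi .
\]

\textbf{Step 4.} By Steps 1--3, it remains to show that $2p'\inf_\vartheta\int F^p\Theta D_\vartheta^2=\Lambda_\alpha$. We work in the Hilbert space $\mathcal H:=L^2(F^p\Theta\,dy)$. It contains ${\bf E}_y[\sigma]$ and $\psi/F$.

A function $g\in\mathcal H$ is orthogonal to ${\bf E}_y[\vartheta(x)]-\vartheta(y)$ for all $\vartheta\in L^\infty$ if and only if $\phi\,\K(F^pg)=F^p\Theta g$. This says that $L(Fg)=Fg$. Since $Fg\phi\in L^1$, Lemma~\ref{Llin} shows that these $g$ are exactly the multiples of $\psi/F$. By the projection theorem,
\[
\inf_\vartheta\|D_\vartheta\|_{\mathcal H}^2=\frac{({\bf E}_y[\sigma],\psi/F)_{\mathcal H}^2}{\|\psi/F\|_{\mathcal H}^2}
=\frac{(\tau/p)^2}{2\gamma/(p(p-1))}=\frac{\Lambda_\alpha}{2p'} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
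By scaling and translation, we may take $T=1$ and consider balls centered at $0$.

(i) Let $t=e^{-S}$ and $0<\delta<1/2$. Apply Proposition~\ref{PN} with $I=(-1+\delta,-\delta)$ and its first Dirichlet eigenfunction $\zeta$, normalized by $\int\zeta^2=1$. Since $\xi-\delta\ge-1$ on $I$,
\[
\mu(B(0;t^{\alpha/2}))-m_\alpha\le S^{-2}\big(\pi^2\Lambda_\alpha(1-2\delta)^{-2}+\delta\big)
\]
for large $S$. This proves (i), after renaming $\delta$.

(ii) Let $\lambda>0$ be smaller than the lower limit. Letting $S\to\infty$ and then $\delta\to0$ in Proposition~\ref{PN}, we get
\[
\lambda\int_I\xi^{-2}\zeta^2\le\Lambda_\alpha\int_I(\zeta')^2 .
\]
Take $I=(-e^{\pi/\nu},-1)$ and $\zeta=|\xi|^{1/2}\sin(\nu\log|\xi|)$. Then $-\zeta''=(\frac14+\nu^2)\xi^{-2}\zeta$, so $\lambda\le(\frac14+\nu^2)\Lambda_\alpha$. Now let $\nu\to0$.
\end{proof}

\section{Sufficient conditions for the solvability.}\label{S3}

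\subsection{Preliminaries.}
The following lemma reduces general data to a Dirac mass.

\begin{lemma}\label{Lsup}
Let $0<T\le\infty$ and $q:(0,T)\to(0,\infty)$. Suppose that $V(t)\in L^1$ is nonnegative and radially decreasing, and that
\[
V(t)=Z(t)+\int_0^tY(t-t')*\big[q(t')^{p-1}V(t')^p\big]\,dt'\qquad(0<t<T).
\]
Then $T_\alpha[\mu]\ge T$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\mu(\R^N)\le q(t)$ for $0<t<T$.
\item[(b)] There are $R(t)>0$, $\theta(t)\in(0,1)$ and a constant $g_0>0$ such that, for $0<t<T$,
\begin{gather*}
\sup_z\mu(B(z;R(t)))\le(1-\theta(t))q(t),\qquad
\frac{4^Nq(t)}{|B_1|R(t)^N}\int_{|x|\ge R(t)/2}V(t,x)\,dx\le g_0,\\
\frac{2^pg_0^{p-1}}{\Gamma(\alpha)}\int_0^t(t-t')^{\alpha-1}\theta(t')^{1-p}\,dt'\le1 .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $V(t)*\mu$ is locally integrable. In case (a), the Jensen inequality gives $(V*\mu)^p\le q^{p-1}V^p*\mu$. So $V*\mu$ is a supersolution.

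In case (b), write $V*\mu=I_1+I_2$, where $I_1:=(V1_{B(0;R)})*\mu$. By the Jensen inequality, $I_1^p\le((1-\theta)q)^{p-1}V^p*\mu$. If $|y|\ge R$, the set $B(y;R)\setminus B(0;R/2)$ contains a ball of radius $R/4$ on which $V\ge V(y)$. Hence
\[
V(y)\le\frac{4^N}{|B_1|R^N}\int_{B(y;R)\setminus B(0;R/2)}V\,dx .
\]
Integrating this against a translate of $\mu$ gives $I_2\le g_0$. By convexity,
\[
(V*\mu+g_0)^p\le(1-\theta)^{1-p}I_1^p+\theta^{1-p}(2g_0)^p\le q^{p-1}V^p*\mu+\theta^{1-p}(2g_0)^p .
\]
By \eqref{ZY} and the last hypothesis, $V*\mu+g_0$ is a supersolution.
\end{proof}

\begin{proposition}\label{PS}
For $A,\delta>0$ there is $S_0=S_0(N,\alpha,A,\delta)$ with the following property. Let $S\ge S_0$, and let $a\in C^2((-\infty,-S])$ satisfy $|a^{(j)}(s)|\le A|s|^{-1-j}$ for $j=0,1,2$. If
\begin{equation}\label{ric}
\omega_\mu(e^s)\le m_\alpha+\tau a'(s)-\gamma a(s)^2-3\delta s^{-2}\qquad\text{for all }s\le-S,
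\end{equation}
then $T_\alpha[\mu]\ge e^{-(1+\delta)S}$.
\end{proposition}

\begin{proof}
Put $\ell(s):=(\tau a'-\gamma a^2-\delta s^{-2})/m_\alpha$. Then $|\ell|\le A_1s^{-2}$ and $|\ell'|\le A_1|s|^{-3}$. Here and below, constants depend only on $N,\alpha,A,\delta$, and $S$ is large. We first construct a supersolution of \eqref{coef} with $m=m_\alpha$ and $b=(1+\ell)^{p-1}$.

\textbf{Step 1.} For $0\le X\in L^p$, let $E[X](y)$ be the least nonnegative number such that, at the point $y$,
\begin{equation}\label{Edef}
(1+l)^{p-1}|F+\beta\psi+w|^p\le F^p+pF^{p-1}(\beta\psi+w)+\beta^2Q+(p-1)lF^p+r^2E[X]
\end{equation}
for all real $r,\beta,l,w$ with
\[
0<r\le1/S,\qquad |\beta|\le Ar,\qquad |l|\le A_1r^2,\qquad |w|\le r^2X(y).
\]
The map $X\mapsto E[X]$ is monotone and preserves increasing limits. We claim that
\begin{equation}\label{Esmall}
\|E[X]\|_1\to0\quad\text{as }S\to\infty,\text{ uniformly for }X\text{ in bounded subsets of }L^p .
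\end{equation}

Let $\mathcal R(w):=|F+w|^p-F^p-pF^{p-1}w$. This function is convex in $w$. It is at most $C\min\{F^{p-2}w^2,|w|^p\}$ if $p\le2$, and at most $C(F^{p-2}w^2+|w|^p)$ if $p>2$. For $0<\theta<1$, the left-hand side of \eqref{Edef} minus the first four terms on its right is at most
\[
\Big[(1-\theta)\mathcal R\Big(\frac{\beta\psi}{1-\theta}\Big)-\beta^2Q\Big]+\theta\mathcal R\Big(\frac w\theta\Big)+Cr^3(F+\psi+X)^p .
\]
Divide by $r^2$ and take the supremum over $r,\beta,w$. The first term is then dominated by $C_\theta(Q+\psi^p)\in L^1$, and its pointwise upper limit as $S\to\infty$ is at most $A^2\theta Q/(1-\theta)$. The other two terms have $L^1$ norms $O(S^{2-2\min\{p,2\}})$ and $O(S^{-1})$. Letting $S\to\infty$ and then $\theta\to0$ proves \eqref{Esmall}.

\textbf{Step 2.} Define
\[
f(s):=-a'(s)\int_0^\infty\sigma K(\sigma)(pF^{p-1}\psi)\,d\sigma+a(s)^2\K Q+(p-1)\ell(s)\K F^p .
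\]
By \eqref{mass} and \eqref{Lambda}, $\ip{f(s)}\phi=-\delta s^{-2}$. The function $w_0(s):=\J f(s)$ is a linear combination of three fixed elements of $L^p$. So there is a fixed $X_0\in L^p$ such that
\[
|w_0|\le s^{-2}X_0,\qquad |\partial_sw_0|\le|s|^{-3}X_0 .
\]
For $0\le X\in L^p$, put $w:=w_0+s^{-2}X$ and $\overline v:=F+a\psi+w$.

Apply \eqref{Edef} at time $s-\sigma$, with $r=|s-\sigma|^{-1}\le|s|^{-1}$ and with $X_0+X$ in place of $X$. We have
\[
a(s-\sigma)\le a(s)-\sigma a'(s)+A\sigma^2|s|^{-3},\qquad w(s-\sigma)\le w(s)+\sigma|s|^{-3}X_0,
\]
and $a^2$ and $\ell$ change by at most $C\sigma|s|^{-3}$ between $s-\sigma$ and $s$. Using \eqref{prof} and $L\psi=\psi$, we obtain
\begin{equation}\label{supest}
m_\alpha Z_1+\int_0^\infty K(\sigma)\big[b|\overline v|^p\big](s-\sigma)\,d\sigma\le F+a(s)\psi+Lw(s)+\tilde f(s),
\end{equation}
where
\begin{gather*}
\tilde f(s):=f(s)+s^{-2}\big(\K E[X_0+X]+X_1/S\big),\\
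X_1:=C\int_0^\infty(1+\sigma)^2K(\sigma)\big(F^{p-1}(\psi+X_0)+Q+F^p\big)\,d\sigma\in L^p .
\end{gather*}

By \eqref{Esmall}, the monotone map $X\mapsto\J(\K E[X_0+X]+X_1/S)$ preserves the nonnegative part of the unit ball of $L^p$. Its iterates starting from $0$ increase to a fixed point, which we take as $X$. Then $w=\J\tilde f$. By \eqref{Esmall} again, $\ip{\tilde f(s)}\phi\le0$ for large $S$. So \eqref{Jop} gives $Lw+\tilde f\le w$, and the right-hand side of \eqref{supest} is at most $\overline v(s)$. Thus $\overline v$ is a nonnegative supersolution, and $\|\overline v(s)\|_p\le C$.

\textbf{Step 3.} The minimal solution $v\le\overline v$ of \eqref{coef} is radially decreasing, so $v\le C|y|^{-N/p}$. By Lemma~\ref{Ldecay}, $\int v(s)e^{\nu|y|}dy\le C$. With $s=\log t\le-(1+\delta)S$, we apply Lemma~\ref{Lsup}(b) to
\begin{gather*}
V(t,x):=m_\alpha^{-1}t^{-\alpha N/2}v(s,t^{-\alpha/2}x),\qquad q(t):=m_\alpha(1+\ell(s)),\\
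R(t):=t^{\alpha/2}s^2,\qquad \theta(t):=\frac{\delta}{2m_\alpha s^2},\qquad g_0:=1 .
\end{gather*}
We have $R(t)=e^{\alpha s'/2}$, where $s':=s+(4/\alpha)\log|s|$ satisfies $s'\le\min\{-S,s/2\}$. By \eqref{ric},
\[
\omega_\mu(e^{s'})\le q(t)+C|s|^{-3}\log|s|-2\delta s^{-2}\le(1-\theta(t))q(t).
\]
This is the first hypothesis of (b). The second holds because its left-hand side is at most $Ce^{\alpha N|s|/2-\nu s^2/2}$. The third holds because $\int_0^t(t-t')^{\alpha-1}|\log t'|^{2(p-1)}dt'\to0$ as $t\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}.}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Choose $\nu\in(0,\pi)$ and $\delta_1\in(0,1)$ such that
\[
\nu(1+\delta_1)<\pi,\qquad \nu^2\Lambda_\alpha-3\delta_1\ge\pi^2\Lambda_\alpha-\delta .
\]
Put $S:=\log(T/t)$. By scaling, we may assume that $t=e^{-(2+\delta_1)S}$ and $T=e^{-(1+\delta_1)S}$. Let $\xi_*$ be the midpoint of $[-2-\delta_1,-1]$. Take $a_*\in C^2((-\infty,-1])$ that vanishes for $\xi\le-3$ and satisfies
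\[
a_*(\xi)=\frac{\tau\nu}\gamma\tan\big(\nu(\xi-\xi_*)\big)\qquad\text{on }[-2-\delta_1,-1].
\]
Let $a(s):=S^{-1}a_*(s/S)$. For $\log t\le s\le-S$ we have $\tau a'-\gamma a^2=\nu^2\Lambda_\alpha S^{-2}$. So \eqref{ric}, with $\delta_1$ in place of $\delta$, follows there from the bound on $\mu(\R^N)$. For $s\le\log t$, the right-hand side of \eqref{ric} is at least $m_\alpha-CS^{-2}$, which exceeds $m_\alpha-\delta\ge\omega_\mu(t)$ for large $S$. Proposition~\ref{PS} gives $T_\alpha[\mu]\ge T$.

(ii) The function $a(s):=\tau/(2\gamma|s|)$ satisfies $\tau a'-\gamma a^2=\Lambda_\alpha/(4s^2)$. Hence \eqref{ric} holds for small $\delta$ and large $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
There are $t_0,t_1>0$ with $\omega_{\mu_0}(t_0)<1$ and $\omega_{\mu_0}(t_1)=1$. Let $\delta>0$ be small and let $m>m_\alpha$ be close to $m_\alpha$. Theorem~\ref{T2}(i) with $t=t_0$ and Theorem~\ref{T1}(i) with $t=t_1$ give
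\[
\log t_0+\sqrt{\frac{\pi^2\Lambda_\alpha-\delta}{m-m_\alpha}}\le\log T_\alpha[m\mu_0]\le\log t_1+\sqrt{\frac{\pi^2\Lambda_\alpha+\delta}{m-m_\alpha}} .
\]
Let $m\to m_\alpha+0$ and then $\delta\to0$.
\end{proof}

\section{Collapse of the solvability}\label{S4}

\subsection{Preliminaries.}
We now keep track of the dependence on $\alpha$. Put $g(y):=e^{-(p-1)|y|^2/4}$ and
\[
d_3:=\Big(1+\frac{p-1}{\Gamma(1+\alpha)}\Big)^{-\frac N2},\qquad
d_4:=\frac1{\Gamma(\alpha)}\Big(1+\frac{2(p-1)\Gamma(1+\alpha)}{\Gamma(1+2\alpha)}\Big)^{-\frac N2}.
\]
As $\alpha\to1-0$,
\begin{equation}\label{dasym}
d_1,d_2=1+O(\eta),\qquad d_3,d_4=p^{-N/2}+O(\eta).
\end{equation}
The weight $g$ is proportional to $G(1)^{p-1}$, so the H\"older inequality below is asymptotically an equality.

\begin{lemma}\label{LG}
If $v$ solves \eqref{sim}, then $U(s):=\ip{v(s)}g$ satisfies
\[
U(s)\ge d_3\int g(e^{-\alpha s/2}x)\,d\mu(x)+\frac{d_4}{4\pi}\int_0^\infty e^{-\eta\sigma}(1-e^{-\sigma})^{\alpha-1}(p-e^{-\alpha\sigma})U(s-\sigma)^p\,d\sigma .
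\]
\end{lemma}

\begin{proof}
A direct computation gives $G(r)*g\ge(1+(p-1)r)^{-N/2}g$. The factor is convex and decreasing in $r$. Apply the Jensen inequality with the probability densities $h_\alpha$ and $\Gamma(1+\alpha)\theta h_\alpha$, and use \eqref{mom}. This yields
\[
Z_1*g\ge d_3g,\qquad Y(r)*g\ge d_4r^{\alpha-1}g\quad(0<r\le1).
\]
In particular, $[K(\sigma)^*g](y)\ge d_4e^{-\eta\sigma}(1-e^{-\sigma})^{\alpha-1}g(e^{-\alpha\sigma/2}y)$. By the H\"older inequality,
\[
\ip vg^p\le\Big(\int e^{-(p-e^{-\alpha\sigma})|y|^2/4}dy\Big)^{p-1}\int v^pg(e^{-\alpha\sigma/2}y)\,dy,
\]
and the first factor equals $4\pi/(p-e^{-\alpha\sigma})$. Pairing \eqref{sim} with $g$ completes the proof.
\end{proof}

\subsection{Collapse of the global-in-time solvability.}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\mu\in\mathcal G_\alpha$. Letting $T\to\infty$ and then $t\to\infty$ in Theorem~\ref{T1}(i) gives $\mu(\R^N)\le m_\alpha$. Conversely, by Lemma~\ref{Lprof} we may apply Lemma~\ref{Lsup}(a) with $q=m_\alpha$, $V=u_{m_\alpha\delta_0}/m_\alpha$ and $T=\infty$. Hence $\mathcal G_\alpha=\mathcal B^+(m_\alpha)$.

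Apply Lemma~\ref{LG} to $v=F$. Then $U$ is a finite constant, and
\[
d_3m_\alpha\le U-\frac{d_4}{4\pi}\Big(p{\rm B}(\eta,\alpha)-\frac1\alpha\Big)U^p .
\]
Maximizing over $U\ge0$, we obtain
\begin{equation}\label{upper}
m_\alpha\le\overline m_\alpha:=\frac1{p'd_3}\left[\frac{pd_4}{4\pi}\Big(p{\rm B}(\eta,\alpha)-\frac1\alpha\Big)\right]^{-N/2}.
\end{equation}
Both ${\rm B}(\eta,\alpha)$ and ${\rm B}(\eta,\alpha/p')$ equal $\eta^{-1}+O(1)$, and $k_N=(pc_N)^{-N/2}/p'$. By \eqref{dasym}, both $\underline m_\alpha$ and $\overline m_\alpha$ equal $k_N\eta^{N/2}(1+O(\eta))$.
\end{proof}

\subsection{Collapse of the local-in-time solvability.}
The following proposition applies to all initial data.

\begin{proposition}\label{PU}
Let $k,\delta>0$. There is $\alpha_0=\alpha_0(N,k,\delta)<1$ such that the following hold for all $\alpha\in(\alpha_0,1)$, all $\mu$ and all $t>0$.
\begin{enumerate}
\item[(a)] If $k<k_N$ and $\omega_\mu(t)\le k\eta^{N/2}$, then $T_\alpha[\mu]\ge t$.
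\item[(b)] If $k>k_N$ and $\omega_\mu(t)\ge k\eta^{N/2}$, then $T_\alpha[\mu]\le t\,e^{(\T(k)+3\delta)/\eta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Scale so that $t=1$. Take $q:=\underline m_\alpha$ and $V:=u_{q\delta_0}/q$. By \eqref{prof} and \eqref{lower}, at every time
\[
\|V\|_1=1+\Gamma(\eta)\|F_q\|_p^p/q\le C(N)
\]
for $\alpha$ near $1$. So Lemma~\ref{Lsup}(b) applies with $T=R=1$, $\theta=(1-k/k_N)/2$ and $g_0=C(N)\eta^{N/2}$.

(b) Suppose that the assertion fails along a sequence $\alpha\to1-0$. Scale so that $t=\eta$, and translate so that $\mu(B(0;\eta^{\alpha/2}))\ge(1-\eta)k\eta^{N/2}$. Eventually $\log T_\alpha[\mu]-2\ge(\T(k)+2\delta)/\eta$. Put
\[
W_\alpha(\xi):=p^{N/2}\eta^{-N/2}U(\xi/\eta).
\]
By Lemma~\ref{Lapriori}, $J_\alpha(\xi):=\int_0^\xi W_\alpha^p\,dr$ is finite for $\xi\le\T(k)+2\delta$. For such $\xi\ge0$, Lemma~\ref{LG} and \eqref{dasym} give
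\[
W_\alpha(\xi)\ge k-o(1)+(c_N-o(1))\int_0^\xi e^{r-\xi}\big(1-p^{-1}e^{-\alpha(\xi-r)/\eta}\big)W_\alpha(r)^p\,dr .
\]
In particular, $J_\alpha'\ge cJ_\alpha^p$ with $c>0$ independent of $\alpha$. Therefore $J_\alpha(\T(k)+\delta)$ is bounded.

By Fatou's lemma, $W:=\liminf W_\alpha$ belongs to $L^p(0,\T(k)+\delta)$ and satisfies
\[
W(\xi)\ge w(\xi):=k+c_N\int_0^\xi e^{r-\xi}W(r)^p\,dr .
\]
Thus $w$ is absolutely continuous on $[0,\T(k)+\delta]$, with $w(0)=k$ and $w'\ge k-w+c_Nw^p>0$. Separation of variables gives $\T(k)+\delta\le\T(k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) Since $f_\varepsilon$ is radially decreasing,
\[
\omega_{\kappa f_\varepsilon}(t)=\frac{2|{\bf S}^{N-1}|\kappa}{N-2\varepsilon}\Big(\frac\alpha2|\log t|\Big)^{-\frac{N-2\varepsilon}2}\qquad\text{for }t^{\alpha/2}\le e^{-3/2}.
\]
For $k>0$ and $\alpha$ near $1$, this equals $k\eta^{N/2}$ at the time $t_k$ given by
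\[
\log t_k=-\frac2\alpha\left(\frac{2|{\bf S}^{N-1}|\kappa}{(N-2\varepsilon)k}\right)^{\frac2{N-2\varepsilon}}\eta^{-\frac N{N-2\varepsilon}} .
\]
For $k<k_N<k'$, Proposition~\ref{PU} yields
\[
\log t_k\le\log T_\alpha[\kappa f_\varepsilon]\le\log t_{k'}+O(\eta^{-1}).
\]
The last term is negligible because $N/(N-2\varepsilon)>1$. Let $\alpha\to1-0$ and then $k,k'\to k_N$.

(ii) Let $\mu=\eta^{N/2}\varphi$. For $k_N<k'<k$ there is $t$, independent of $\alpha\ge1/2$, with $\omega_\mu(t)\ge k'\eta^{N/2}$. Since $\T$ is continuous, Proposition~\ref{PU}(b) gives the upper bound.

We turn to the lower bound. A fixed mass-preserving dilation of $\varphi$ changes $\log T_\alpha[\mu]$ by $O(1)$, so we may assume that $\|\varphi\|_p\le c_N^{1/p}k$. By \eqref{ZY},
\[
\|v^0(s)\|_p\le c_N^{1/p}\eta^{N/2}k\min\{d_1,e^{\alpha s/p}\}.
\]
Fix $k'>k$ and $0<\xi_1<\T(k')$. Let $W$ solve $W'=k'-W+c_NW^p$ on $[0,\xi_1]$ with $W(0)=k'$. Set
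\[
\overline W(s):=k'e^{\alpha s/p}\quad(s\le0),\qquad \overline W(s):=W(\eta s)\quad(0\le s\le\xi_1/\eta).
\]
We claim that, for $\alpha$ near $1$ and $s\le\xi_1/\eta$,
\[
k\min\{d_1,e^{\alpha s/p}\}+c_Nd_2\,\eta\int_0^\infty e^{-\eta\sigma}(1-e^{-\sigma})^{\alpha/p'-1}\overline W(s-\sigma)^p\,d\sigma\le\overline W(s).
\]
For $s\le0$ the left-hand side is at most $(k+C\eta)e^{\alpha s/p}$. For $s>0$, note that $\int_{-\infty}^0\overline W^p\,ds$ and $\int_0^\infty[(1-e^{-\sigma})^{\alpha/p'-1}-1]\,d\sigma$ are bounded uniformly for $\alpha\ge1/2$. So the left-hand side is at most
\[
k+c_N\int_0^{\eta s}e^{r-\eta s}W(r)^p\,dr+C\eta=W(\eta s)-(k'-k)+C\eta .
\]
This proves the claim. By \eqref{Kp} and induction, all iterates of \eqref{sim} satisfy $\|v_n(s)\|_p\le c_N^{1/p}\eta^{N/2}\overline W(s)$ for $s\le\xi_1/\eta$. Hence $\eta\log T_\alpha[\mu]\ge\xi_1$. Letting $\xi_1\to\T(k')$ and $k'\to k$ completes the proof.
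\end{proof}

\section*{Conclusion.}
Global-in-time solvability of \eqref{P} depends only on the total mass of $\mu$, and the critical mass itself is admissible. Local-in-time solvability is governed by the same number, with a Hardy type correction at the threshold. As $\alpha\to1-0$, the memory of the Caputo derivative acts on the rescaled mass as the restoring term $k-W$ in the equation $W'=k-W+c_NW^p$. This term can balance the reaction exactly when $k\le k_N$.

Some borderline questions remain open. Theorems~\ref{T1}(ii) and \ref{T2}(ii) do not decide local-in-time solvability when the relevant limit equals $\Lambda_\alpha/4$, or when the lower limits at fixed centers and the uniform upper limit lie on different sides of this value. We also have no closed formula for $m_\alpha$ or $\Lambda_\alpha$ at fixed $\alpha$.

\end{document}
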